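\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{\bf Closed-Form Estimation of an Infinite Family of Critical Collapse Solutions of the Einstein-Axion-Dilaton System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few self-similar collapse solutions of the Einstein-axion-dilaton system are known numerically, and their profiles have been estimated with statistical models. We prove that the hyperbolic class of $SL(2,\mathbb R)$ contains infinitely many real-analytic solutions in every dimension from four to ten. They accumulate geometrically on an exact solution with $\omega=2/3$. We derive elementary closed-form estimates of their critical collapse functions, with a uniform error bound that tends to zero along the family. No polynomial regression of fixed order has this property. We also find the first correction explicitly, and show that the solutions extend to the future light cone of a locally naked singularity.
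\end{abstract}

\section{Introduction}

Choptuik \cite{Chop} discovered that a scalar field at the threshold of black hole formation approaches a self-similar solution. Just above the threshold value of the amplitude $p$, the black hole mass obeys
\begin{equation}
M_{\rm bh}\propto(p-p_{\rm crit})^{\gamma}.
\end{equation}
The exponent is computed by perturbing the self-similar solution, so one would like to know such solutions as explicitly as possible.

For the axion-dilaton system of string theory, a dilation can be compensated by an elliptic, parabolic or hyperbolic element of $SL(2,\mathbb R)$ \cite{EHH,HHS,AGH}. Numerical searches \cite{AH1,HV} reported one elliptic and four hyperbolic solutions in four dimensions, and at most four hyperbolic solutions in each of five, six and seven dimensions. The four-dimensional hyperbolic solutions are called $\alpha,\beta,\gamma,\delta$. Antonelli and Hatefi \cite{AH2} left open whether there are more, because numerical errors made the relevant region inaccessible.

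E.~Hatefi and A.~Hatefi \cite{HH} estimated the profiles of the elliptic, $\alpha$, $\beta$ and $\gamma$ solutions by regression, and obtained closed forms as polynomials of order six. Later work used splines \cite{Spl} and Bayesian methods with neural networks \cite{HMC,SMC}. These estimates treat one numerical solution at a time, and their accuracy is assessed empirically. Proofs of existence are available for other matter models. They include Christodoulou's real scalar solutions, which have finite regularity at the light cone \cite{Chr}, the countable family of Bizo\'n and Wasserman for the $SU(2)$ sigma model \cite{BW}, and the computer-assisted construction of Choptuik's solution \cite{RT}. Closed forms for a real scalar have been found in an expansion at large dimension \cite{EEG}. We know of no existence proof for a regular self-similar axion-dilaton solution, apart from those that reduce to a single real scalar.

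In this paper, we construct infinitely many analytic hyperbolic solutions for each $4\le d\le10$, and estimate them in closed form with proved errors. In four dimensions, with the notation of \cite{HH}, the $n$th solution satisfies
\begin{equation}
\frac{b(z)^2}{z_+^2}=\Big(\frac z{z_+}\Big)^{2/3}+O(e^{-n\pi/\sqrt5}),\qquad
f(z)=1+\frac i{\sqrt2}\Big(\frac z{z_+}\Big)^{2/3}+O(e^{-n\pi/\sqrt5})
\end{equation}
uniformly on $[0,z_+]$. We join a small static core to a perturbation of an exact singular solution. This strategy was used for the nonlinear heat equation by Collot, Rapha\"el and Szeftel \cite{CRS}, and for Hunter's Newtonian fluid solutions by Sandine \cite{San}. The new ingredients are the exact solution, the core, and the solution of the linearized Einstein-axion-dilaton equations that connects them.

Sections \ref{sec:con} and \ref{sec:ini} set up the system and the conditions at the centre. Section \ref{sec:prop} gives the exact solution and treats the horizon. The estimation methods are developed in Section \ref{sec:meth}. The main theorems and the closed forms are in Section \ref{sec:res}, and Section \ref{sec:sum} concludes.

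\section{Axion-dilaton Configuration}\label{sec:con}

The field $\tau=a+ie^{-\phi}$ and the metric obey
\begin{equation}\label{eom}
R_{ab}=\frac{\Re(\partial_a\tau\,\partial_b\bar\tau)}{2(\Im\tau)^2},\qquad
\nabla^a\nabla_a\tau+\frac{i\nabla^a\tau\nabla_a\tau}{\Im\tau}=0 .
\end{equation}
In $d=q+2$ dimensions the hyperbolic ansatz \cite{AH1} is, with $z=-r/t$ and $t<0$,
\begin{equation}\label{ansatz}
ds^2=(1+u(z))\big(-b(z)^2dt^2+dr^2\big)+r^2d\Omega_q^2,\qquad \tau=(-t)^\omega f(z),
\end{equation}
where $\omega$, $\Im f$ and $1+u$ are positive. The residual symmetries are fixed by $b(0)=1$ and $\Re f(0)=1$. The homothetic horizon $z_+$ is the first root of $b(z)=z$.

We call a solution \emph{regular} if $b$ and $f$ are real-analytic on a neighbourhood of $[0,z_+]$ and even near $z=0$. This implies the condition imposed in the numerical searches, namely that $f''(z_+)$ be finite. As in \cite{HH}, we refer to $b^2-z^2$, $|f|$ and $\arg f$ as critical collapse functions, whatever the number of unstable modes of the solution.

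Throughout, $4\le d\le10$, and we use the constants
\begin{equation}\label{const}
\begin{gathered}
m=q-1,\qquad \kappa=\frac{3d-8}4,\qquad \kappa'=\min(\kappa,2),\qquad \chi=\sqrt{2\kappa},\\
\nu=\sqrt{\kappa(6-\kappa)},\qquad \mu=\frac{-\kappa+i\nu}2 .
\end{gathered}
\end{equation}
In this range $1\le\kappa<6$ and $\kappa\ne2$. The numbers $\mu,\bar\mu$ are the roots of $\mu^2+\kappa\mu+3\kappa/2$. For $d=4$ we have $\kappa=1$ and $\nu=\sqrt5$.

\section{Equations of motion and conditions at the centre}\label{sec:ini}

Put $y=\Im\tau$. The angular Einstein equations, the $tr$ equation, the equation for $R_{tt}+b^2R_{rr}$ and the equation for $\tau$ are (see \cite{AH1} for the Ricci tensor)
\begin{equation}\label{pde}
\begin{gathered}
\frac{rb_r}b=mu,\qquad \frac{q\,u_t}{r(1+u)}=\frac{\Re(\tau_t\bar\tau_r)}{y^2},\qquad
\frac{2q}r\Big(\frac{b_r}b+\frac{u_r}{1+u}\Big)=\frac{|\tau_t|^2+b^2|\tau_r|^2}{b^2y^2},\\
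r^{-q}(r^qb\tau_r)_r-(\tau_t/b)_t+\frac iy\big(b\tau_r^2-\tau_t^2/b\big)=0 .
\end{gathered}
\end{equation}
They imply all of \eqref{eom}. Indeed, the two sides of the Ricci equation can then differ only by a function $\psi$ times the $(t,r)$ part of the metric, and the contracted Bianchi identity gives $q\psi/r=0$.

Define
\[
D=z\frac d{dz},\quad v=\frac zb,\quad x=v^2,\quad h=\frac{Db}b=mu,\quad A=m+h,\quad
P=\frac{r\tau_t}{by},\quad Q=\frac{r\tau_r}y .
\]
On $P$, $Q$ and their combinations, the subscripts $1,2$ denote real and imaginary parts. Under \eqref{ansatz}, $P$ and $Q$ depend only on $z$. On such functions $r\partial_r=D$ and $(r/b)\partial_t=vD$. The identity $\tau_{tr}=\tau_{rt}$ and the equations \eqref{pde} become
\begin{align}
DP-vDQ&=(1-h-Q_2)P+P_2Q, & DQ-vDP&=-AQ-iQ_1Q+iP_1P,\label{PQ}\\
2qh&=|P|^2+|Q|^2-2v^{-1}\Re(P\bar Q), & qv\,Dh&=A\Re(P\bar Q).\label{hh}
\end{align}
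The ansatz also gives $Q-P/v=\omega f/\Im f$. We may therefore write
\begin{equation}\label{vars}
P=-p+ivE,\qquad Q=-v\sigma+i\eta,\qquad E=\eta-\omega,\qquad
\frac{\Re f}{\Im f}=\frac{p-x\sigma}{\omega v},
\end{equation}
with real $p,\sigma,\eta$. This yields the autonomous system
\begin{equation}\label{sys}
\begin{aligned}
Dp-xD\sigma&=(1-h-\eta)p+(1-h+E)x\sigma,\\
Dp-D\sigma&=(q-\eta)\sigma+pE,\\
(1-x)D\eta&=p^2-x\sigma^2-A\eta+(1-h)xE,\\
Dx&=2(1-h)x,
\end{aligned}
\end{equation}
in which $h$ is given by
\begin{equation}\label{con}
2qh=p^2+\eta^2+x(\sigma^2+E^2)-2p\sigma-2E\eta .
\end{equation}
The second equation of \eqref{hh} is a consequence, since differentiating \eqref{con} gives
\begin{equation}\label{Dh}
\begin{aligned}
qDh&=p(Dp-D\sigma)-\sigma(Dp-xD\sigma)-E(1-x)D\eta+(1-h)x(\sigma^2+E^2)\\
&=A(p\sigma+E\eta).
\end{aligned}
\end{equation}
In particular $A=m(1+u)$ keeps its sign.

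Conversely, take a solution of \eqref{sys} with $x,A>0$. Set $b=z/v$ and $u=h/m$, solve $D\log\Im f=\eta$, and define $\Re f$ by \eqref{vars}. The first equation of \eqref{sys} says that $D(p-x\sigma)=(1-h-\eta)(p-x\sigma)-\omega x\sigma$. Hence
\begin{equation}\label{Ref}
D\Re f=-v\sigma\Im f ,
\end{equation}
so $Q=Df/\Im f$, and we recover a solution of \eqref{eom}.

Both ends of $[0,z_+]$ are handled by the following form of the classical Briot--Bouquet theorem.

\begin{lemma}\label{BB}
Let $F(s,V,\lambda)$ and $V^0(\lambda)$ be analytic, with $F(0,V^0(\lambda),\lambda)=0$. Suppose that no eigenvalue of $M=\partial_VF(0,V^0(\lambda_0),\lambda_0)$ is a positive integer. Then $s\,dV/ds=F$ has a solution with $V(0)=V^0(\lambda)$ that is jointly analytic near $(s,\lambda)=(0,\lambda_0)$.
\end{lemma}

\begin{proof}
We may assume $V^0=0$. Consider the map $(\ell,\lambda,V)\mapsto s\,dV/ds-F(\ell s,V,\lambda)$ on power series $V=\sum_{j\ge1}V_js^j$. It is analytic from the norm $\sum j|V_j|$ to the norm $\sum|V_j|$, and it vanishes at $(0,\lambda_0,0)$. Its $V$-derivative there is the isomorphism $V_j\mapsto(j-M)V_j$. Apply the implicit function theorem, fix a small $\ell>0$ and rescale $s$.
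\end{proof}

At the centre we introduce a parameter $\eps>0$ and put
\[
s=(z/\eps)^2,\qquad p=\sqrt s\,\tilde p,\qquad \sigma=\sqrt s\,\tilde\sigma,\qquad \eta=s\tilde\eta,\qquad x=\eps^2s\tilde x .
\]
Then $D=2s\,d/ds$, and \eqref{sys} becomes
\begin{align*}
D\tilde p&=O(s), & D\tilde\sigma&=(1+\omega)\tilde p-(q+1)\tilde\sigma+O(s),\\
D\tilde x&=O(s), & D\tilde\eta&=\tilde p^2-\omega\eps^2\tilde x-(q+1)\tilde\eta+O(s).
\end{align*}
The remainders are analytic in $s$, $\eps^2$, $\omega$ and the unknowns. Lemma \ref{BB} applies with initial values $\tilde p=\tilde x=1$, $\tilde\sigma=(1+\omega)/(q+1)$ and $\tilde\eta=(1-\omega\eps^2)/(q+1)$. It gives the \emph{centre family}, which depends analytically on $(\eps^2,\omega)$ near $(0,2/3)$. Its members have $b$ and $f$ analytic in $z^2$, with
\begin{equation}
b(0)=1,\qquad f(0)=1+i\omega\eps .
\end{equation}

\section{Properties of the solutions at the horizon}\label{sec:prop}

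Substitution shows that \eqref{sys} and \eqref{con} are satisfied for all $x$ by the constants
\begin{equation}\label{star}
\omega=\eta=\tfrac23,\qquad h=\tfrac13,\qquad \sigma=E=0,\qquad p=p_*=\tfrac23\chi .
\end{equation}
In terms of $\rho=z/z_+$, this is the exact solution
\begin{equation}\label{exact}
b_*=z_+\rho^{1/3},\qquad u_*=\frac1{3m},\qquad f_*=1+\frac i\chi\rho^{2/3}.
\end{equation}
It is singular at the centre but analytic at the horizon.

To perturb it there, put $\xi=1/v$, $W=Q+P$ and $U=Q-P$. Since $D=-(1-h)\xi\,d/d\xi$, the sum and the difference of the equations \eqref{PQ} are
\begin{equation}\label{null}
\begin{aligned}
(1-h)(1-\xi)\frac{dW}{d\xi}&=-\frac q2U-\Big(\frac q2-1+h+iU_1\Big)W,\\
(1-h)(1+\xi)\frac{dU}{d\xi}&=\frac q2W+\Big(\frac q2-1+h+iW_1\Big)U,
\end{aligned}
\end{equation}
where
\begin{equation}\label{null2}
4qh=(1-\xi)|W|^2+(1+\xi)|U|^2,\qquad 2\omega=(1-\xi)W_2+(1+\xi)U_2 .
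\end{equation}
The expression for $\omega$ is a first integral, by the imaginary part of the first equation of \eqref{PQ}. The exact solution has $W_*=-p_*+2i/3$ and $U_*=p_*+2i/3$.

At the horizon $\xi=1$ we have $\omega=U_2$ and $2qh=|U|^2$. Thus
\[
w=\omega-\tfrac23,\qquad \lambda=h(z_+)-\tfrac13
\]
are analytic coordinates for $U(1)$ near $U_*$. We fix $W(1)$ so that the first right-hand side in \eqref{null} vanishes. With $s=1-\xi$, the matrix in Lemma \ref{BB} has eigenvalues $0,0$ and $\kappa-\frac12\pm i\chi$ at $w=\lambda=0$. None is a positive integer. We obtain the \emph{horizon family} of solutions, which are analytic across $z_+$ and reduce to \eqref{star} at $w=\lambda=0$. On any fixed compact subinterval of $-1<\xi<\infty$, this family exists and is analytic in $(w,\lambda)$ near $(0,0)$.

\section{Analytical Estimation Methods}\label{sec:meth}

We measure the deviation from the exact solution by
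\[
Y=\big(h-\tfrac13,\ p-p_*,\ \eta-\tfrac23\big),
\]
and we write $X=x/\eps^2=s\tilde x$ and $\theta=x\,d/dx$. For small $(Y,w)$ and $0\le x\le1$, equation \eqref{con} determines $\sigma=O(|Y|+|w|)$ analytically, because $p_*\ne0$. For $0\le x\le\frac12$ the system then takes the analytic form
\begin{equation}\label{Yeq}
\theta Y=M(x)Y+w\,k(x)+N(x,Y,w),
\end{equation}
where $N$ vanishes to second order in $(Y,w)$.

\subsection{Static Core Model}

At $x=0$, equations \eqref{sys}--\eqref{Dh} reduce to
\begin{equation}\label{static}
Dp=(1-h-\eta)p,\qquad D\eta=p^2-A\eta,\qquad Dh=A\Big(\frac{p^2+\eta^2}{2q}-h\Big).
\end{equation}
These equations describe a static metric with an axion linear in time. They do not contain $\omega$, so $k(0)=0$ and $N(0,Y,w)$ is independent of $w$.

The origin of \eqref{static} has eigenvalues $1,-m,-m$. The centre family at $\eps=0$ is therefore the branch of its unstable manifold with $p\sim\sqrt s$, for every $\omega$. We call this solution the \emph{core} and denote its deviation by $Y_c$.

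\begin{lemma}\label{core}
The core exists for all $s>0$. There is an eigenvector ${\bf e}\neq0$ of $M(0)$, with eigenvalue $\mu$, such that
\begin{equation}\label{tail}
Y_c=\Re(X^\mu{\bf e})+O(X^{-\kappa})\qquad(X\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $J=2q(\eta-h)-\eta^2-p^2$ satisfies $DJ=-AJ$. As $s\to0$ it is bounded and $A\to m>0$, so $J\equiv0$. Hence $Dh=A(\eta-2h)$.

For small $s$ we have $\eta\sim s/(q+1)$ and $h\sim ms/(2q(q+1))$. The function $p$ cannot vanish, $D\eta>0$ when $\eta=0$, and $Dh>0$ when $h=0<\eta$. So $p,\eta,h$ stay positive. Now $J=0$ gives $h<\eta<2q$ and $p<2q$. The orbit is bounded and exists for all $s$, and $\sigma$ is determined by \eqref{con}.

We use a monotone quantity modelled on B\"ohm's Lyapunov function for cohomogeneity one Einstein metrics \cite{Bohm}:
\[
\Phi=(2q+\eta)^2A^{-1}(p^2/A)^{-1/(3q+1)} .
\]
On $J=0$ we have $2D\eta-(2q+\eta)(\eta-2h)=\eta(2-3\eta)$ and $D\log(p^2/A)=2-3\eta$. Therefore
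\[
D\log\Phi=-\frac{q\,(3\eta-2)^2}{(3q+1)(2q+\eta)}\le0 .
\]
It follows that $p$ stays away from zero as $s\to\infty$. By LaSalle's principle, $\eta\equiv2/3$ on the limit set. There $D\eta=0$ and $J=0$ force $h=1/3$ and $p=p_*$. Thus $Y_c\to0$. Also $D\log X\to4/3$, so $X$ is eventually increasing and unbounded.

Use $(h,\eta)$ as coordinates on the invariant surface $J=0$, and $\log X$ as time. The linearization at the limit point is
\[
\begin{pmatrix}-2\kappa&\kappa\\-2\kappa-\frac32&\kappa\end{pmatrix},
\]
with eigenvalues $\mu,\bar\mu$. In a complex linear coordinate $c$ we have $\theta c=\mu c+O(|c|^2)$. Here $c\ne0$, because the orbit is not constant. Since $c\to0$, we get $c=O(X^{-\kappa/4})$. Then $\theta\log(cX^{-\mu})=O(|c|)$ is integrable in $\log X$, so $cX^{-\mu}$ tends to some $c_\infty\ne0$. Integrating again gives $c=c_\infty X^\mu(1+O(X^{-\kappa/2}))$, which implies \eqref{tail}.
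\end{proof}

\subsection{Linearized Model}

Let $B,S,E$ denote the first-order parts of $h-\frac13$, $\chi\sigma$ and $\eta-\omega$. By \eqref{con}, to first order
\[
Y=\big(B,\ [(2\kappa+1)B+S-w]/\chi,\ E+w\big).
\]
We linearize \eqref{Dh}, the difference of the first two equations of \eqref{sys}, and the third. Since $D=\frac43\theta$ on \eqref{star}, the equation $\theta Y=MY+wk$ becomes
\begin{equation}\label{lin}
\begin{aligned}
(2\kappa+1)\,\theta B&=\kappa(S+E),\\
(1-x)\,\theta S&=(\tfrac x2-\kappa)S-\kappa(B+2E+w),\\
(1-x)\,\theta E&=(\tfrac x2-\kappa)E+S+(2\kappa+\tfrac12)B-(\kappa+1)w .
\end{aligned}
\end{equation}
At $x=0$ the matrix of this system has eigenvalues $\mu,\bar\mu,-\kappa$. The last has eigenvector $(B,S,E)=(-2,4\kappa+1,1)$. No two eigenvalues differ by an integer, and none is a non-negative integer. By the Frobenius method, every real solution on $(0,1)$ is uniquely of the form
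\begin{equation}\label{basis}
wY_0+\Re(gY_+)+g'Y_\kappa,\qquad g\in\mathbb C,\quad g'\in\mathbb R .
\end{equation}
Here $Y_+=x^\mu({\bf e}+O(x))$ and $Y_\kappa$ are homogeneous solutions, and $Y_\kappa$ has $B\sim x^{-\kappa}$. The solution $Y_0$ has $w=1$ and is analytic at $0$. Since $k(0)=0$, we have $Y_0=O(x)$.

\begin{lemma}\label{nondeg}
The real solutions of \eqref{lin} that are analytic at $x=1$ are $wZ_0+\lambda'Z_1$ with $\lambda'\in\mathbb R$, where
\[
Z_0=Y_0+\Re(g_0Y_+),\qquad Z_1=\Re(g_1Y_+)+g_\kappa Y_\kappa,\qquad g_0\ne0,\quad g_\kappa\ne0 .
\]
They are the first-order variations of the horizon family.
\end{lemma}

\begin{proof}
Put $\zeta=1/x-1$, so that $v=(1+\zeta)^{-1/2}=\sum v_j\zeta^j$. Let $B_j,S_j,E_j$ be the Taylor coefficients in $\zeta$ of $vB,vS,vE$, and put $L=j+\frac12-\kappa$. Since $\theta=-(1+\zeta)d/d\zeta$, the system is equivalent to
\begin{equation}\label{rec0}
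\begin{aligned}
LS_j-2\kappa E_j&=\kappa(B_j+wv_j),\\
S_j+LE_j&=-(2\kappa+\tfrac12)B_j+(\kappa+1)wv_j,\\
(2\kappa+1)\big[(j+1)B_{j+1}+(j+\tfrac12)B_j\big]&=-\kappa(S_j+E_j).
\end{aligned}
\end{equation}
Eliminating $S_j$ and $E_j$, and writing $\Pi(L)=L(L-\mu)(L-\bar\mu)$, we find
\begin{equation}\label{rec}
(j+1)(L^2+2\kappa)B_{j+1}=-\Pi(L)B_j-\kappa(L+\kappa)wv_j .
\end{equation}
An analytic solution is thus determined by $w$ and $B_0$. Differentiating the horizon family in its parameters produces one for every such pair.

Let $Z_1$ be the solution with $w=0$ and $B_0=1$. By \eqref{rec} it has
\[
vB={}_3F_2\big(\tfrac12-\kappa,\ \tfrac12+\mu,\ \tfrac12+\bar\mu;\ \tfrac12-\kappa+i\chi,\ \tfrac12-\kappa-i\chi;\ -\zeta\big).
\]
We use the connection formula \cite[Eq.~16.8.8]{DLMF}. If no two of the $a_i$ differ by an integer, then for $\zeta>1$ the function ${}_3F_2(a_1,a_2,a_3;b_1,b_2;-\zeta)$ is a sum of three terms, each $\zeta^{-a_i}$ times a power series in $1/\zeta$. The first has leading coefficient
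\[
\frac{\Gamma(b_1)\Gamma(b_2)\Gamma(a_2-a_1)\Gamma(a_3-a_1)}{\Gamma(a_2)\Gamma(a_3)\Gamma(b_1-a_1)\Gamma(b_2-a_1)} .
\]
In our case all the arguments are non-real, so
\[
g_\kappa=\left|\frac{\Gamma(\frac12-\kappa+i\chi)\,\Gamma(\kappa+\mu)}{\Gamma(\frac12+\mu)\,\Gamma(i\chi)}\right|^2\ne0 .
\]
Hence exactly one solution $Z_0$ is analytic at $x=1$ and has $w=1$ and $g'=0$.

Suppose that $g_0=0$. Then $Z_0$ is analytic at both finite singular points of \eqref{lin}, so it is entire. The coefficients of $\theta(B,S,E)$ are bounded for $|x|\ge2$. So $Z_0$ grows at most like a power, and it is a polynomial. If $S$ and $E$ are not both zero, let $j$ be the larger of their degrees. The first equation of \eqref{lin} gives $\deg B\le j$. The coefficient of $x^{j+1}$ in the other two then shows that $(j+\frac12)$ times the $x^j$ coefficients of $S$ and $E$ vanish, which is impossible. Thus $S=E=0$. The last two equations now give $B=-w$ and $(2\kappa+\frac12)B=(\kappa+1)w$. This contradicts $w=1$.
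\end{proof}

The solution $Z_0$ will be the first correction to \eqref{exact}, so we compute its components $\mathcal B,\mathcal S,\mathcal E$. Define
\[
H(L)=\frac{\Gamma(L)\Gamma(L-\mu)\Gamma(L-\bar\mu)}{\Gamma(L+\kappa)\Gamma(L+i\chi)\Gamma(L-i\chi)},\qquad
G(L)=2+H(L)\Big[G_0+\sum_{j=0}^\infty\frac{3\kappa^2}{\Pi(L+j)H(L+j)}\Big],
\]
with the constant $G_0$ fixed by $G(1)=\frac12$. Then, for $0<x<1$,
\begin{equation}\label{MB}
\mathcal B(x)=\frac1{2\pi i\sqrt{\pi x}}\int_{-i\infty}^{i\infty}\Gamma(-\varsigma)\,\Gamma(\varsigma+\tfrac12)\,G(\varsigma+\tfrac12-\kappa)\,\zeta^{\varsigma}\,d\varsigma ,
\end{equation}
where the contour has $0,1,2,\dots$ on its right and all other poles on its left.

To verify this, note that the relation $\Gamma(L+1)=L\Gamma(L)$ gives
\[
(L+\kappa)(L^2+2\kappa)G(L+1)=\Pi(L)G(L)+\kappa(L+\kappa).
\]
This is \eqref{rec} for $w=1$ and $B_j=v_jG(L)$. The function $G$ is holomorphic for $\Re L>0$, and the recurrence continues it to the left. The choice $G(1)=\frac12$ removes the poles at $0,-1,-2,\dots$, leaving at most those at $\mu-j$ and $\bar\mu-j$. By Stirling's formula $H\to1$ as $|L|\to\infty$ in any right half-plane, so $G$ is bounded there away from its poles. For $\zeta<1$ we may close the contour to the right, which gives $v\mathcal B=\sum v_jG(j+\frac12-\kappa)\zeta^j$. The contour can also be kept in $\Re\varsigma\le\frac\kappa2-\frac14$, which gives $\mathcal B=o(x^{-\kappa})$ as $x\to0$. These two properties characterize $Z_0$. The first two equations of \eqref{rec0} then give $\mathcal S$ and $\mathcal E$.

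\subsection{Composite Model}

We now combine the two models to follow the centre family up to $x=\frac12$.

\begin{lemma}\label{pass}
Fix $K>0$. There are $X_1\ge1$ and $C$ with the following property. For small $\eps$ and $|w|\le K\eps^\kappa$, the centre solution continues to $x=\frac12$, and
\begin{gather}
|Y-Y_c(X)|\le CxX^{-\kappa/2}\qquad(X\ge X_1,\ x\le\tfrac12),\label{pass1}\\
Y=\Re(\eps^{-2\mu}Y_+)+wY_0+O(\eps^{\kappa+\kappa'})\qquad(x=\tfrac12).\label{pass2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $X_1$ so large that, for $X\ge X_1$, the core has $X$ increasing and $|Y_c|+X^{-\kappa/2}$ is less than half the radius of the domain of \eqref{Yeq}. On a bounded interval of $s$, the centre family is analytic in $(\eps^2,\omega)$. At $\eps=0$ the functions $Y$ and $X$ do not depend on $\omega$. So the solution reaches $X_1$ at $s=s_1+O(\eps^2)$, where $s_1$ is the value for the core, and there $Y=Y_c(X_1)+O(\eps^2)$.

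Let $\mathcal R=Y_c-\Re(X^\mu{\bf e})$, which is $O(X^{-\kappa})$ by Lemma \ref{core}. Define the composite estimate
\[
\widehat Y=\Re(\eps^{-2\mu}Y_+)+wY_0+\mathcal R .
\]
Since $|w|\le KX^{-\kappa/2}$ and $Y_0=O(x)$, we have $\widehat Y-Y_c=O(xX^{-\kappa/2})$. The residual of $\widehat Y$ in \eqref{Yeq} is therefore
\[
\big(M(0)-M(x)\big)\mathcal R+N(0,Y_c,w)-N(x,\widehat Y,w)=O(xX^{-\kappa}).
\]
The matrix $M(0)$ is diagonalizable, its eigenvalues have real part at most $-\kappa/2$, and $M(x)-M(0)=O(x)$. By Gronwall's inequality, the propagator of $\theta Y=MY$ from $x'$ to $x\in[x',\frac12]$ has norm at most $C(x/x')^{-\kappa/2}$.

Put $\Delta=X^{\kappa/2}|Y-\widehat Y|$. As long as $\Delta\le1$, variation of constants gives
\[
\Delta(X)\le C\eps^2+C\int_{X_1}^X\big(T^{-\kappa/2}\Delta(T)+\eps^2T^{1-\kappa/2}\big)\frac{dT}T .
\]
Since $T^{-\kappa/2-1}$ is integrable and $\kappa\ne2$, Gronwall's inequality yields
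\[
\Delta\le C\eps^2(1+X^{1-\kappa/2})\le C\min(x,\eps^{\kappa'}).
\]
For small $\eps$ the bound $\Delta\le1$ thus persists up to $x=\frac12$, and \eqref{pass1} and \eqref{pass2} follow.
\end{proof}

\section{Solutions and Closed-Form Estimates}\label{sec:res}

We write $\simeq$ for equality up to a factor $1+O(\eps_n^{\kappa'})$.

\begin{theorem}\label{main}
Let $4\le d\le10$. There are positive constants $n_0,C,C_1,C_2,C_3$, depending only on $d$, such that for every integer $n\ge n_0$ there is a regular hyperbolic solution $(\omega_n,b_n,f_n)$ with $f_n(0)=1+i\omega_n\eps_n$ and the following properties.
\begin{enumerate}
\item[(i)] Its parameters satisfy
\begin{equation}\label{laws}
\eps_n\simeq C_1e^{-n\pi/\nu},\qquad \omega_n-\tfrac23\simeq(-1)^nC_2\,\eps_n^\kappa,\qquad z_+\simeq C_3\,\eps_n^{-1/2}.
\end{equation}
\item[(ii)] For all $\rho=z/z_+\in[0,1]$,
\begin{equation}\label{unif}
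\Big|\frac{b_n^2}{z_+^2}-\rho^{2/3}\Big|+\Big|f_n-1-\frac i\chi\rho^{2/3}\Big|\le C\eps_n .
\end{equation}
\item[(iii)] On each fixed interval $0<\rho_0\le\rho\le1$, with $\mathcal B,\mathcal S,\mathcal E$ evaluated at $x=\rho^{4/3}$,
\begin{align*}
\frac{zb_n'}{b_n}&=\tfrac13+(\omega_n-\tfrac23)\,\mathcal B+O(\eps_n^{\kappa+\kappa'}),\\
\frac{zf_n'}{\Im f_n}&=\tfrac{2i}3+(\omega_n-\tfrac23)\big[i(1+\mathcal E)-\chi^{-1}\rho^{2/3}\mathcal S\big]+O(\eps_n^{\kappa+\kappa'}).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{nondeg}, after a linear change of its second parameter the horizon family is
\begin{equation}\label{hor}
Y=wZ_0+\lambda'Z_1+O(w^2+\lambda'^2)
\end{equation}
on compact subintervals of $0<x\le1$. If a centre solution and a horizon solution with the same $w$ have the same $Y$ at $x=\frac12$, they form a single solution of \eqref{sys}. This solution reaches $x=1$ at a finite $z_+$, and it is regular. To solve the matching condition, set
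\[
-\nu\log\eps=n\pi+\arg g_0+\psi,\qquad (w,\lambda')=(-1)^n\eps^\kappa(\tilde w,\tilde\lambda),
\]
so that $\eps^{-2\mu}=(-1)^n\eps^\kappa e^{i\psi}g_0/|g_0|$. We compare \eqref{pass2} with \eqref{hor} in the basis \eqref{basis}. The terms $wY_0$ cancel, and the condition becomes
\[
\mathcal F(\tilde w,\tilde\lambda,\psi):=\Big(\tilde wg_0+\tilde\lambda g_1-e^{i\psi}\frac{g_0}{|g_0|},\ \tilde\lambda g_\kappa\Big)=\mathcal G_n(\tilde w,\tilde\lambda,\psi)\in\mathbb C\times\mathbb R .
\]
On any fixed ball and for large $n$, the map $\mathcal G_n$ is continuous and of size $O(e^{-n\pi\kappa'/\nu})$. The map $\mathcal F$ vanishes at $(1/|g_0|,0,0)$. Its derivative there is invertible, because $g_0\ne0$ and $g_\kappa\ne0$. For large $n$, the map $\mathcal F^{-1}\circ\mathcal G_n$ therefore sends a small closed ball about that point into itself. Brouwer's theorem gives a solution within $O(\eps^{\kappa'})$ of the centre of the ball.

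This proves existence and the first two laws in \eqref{laws}. It also gives $\lambda'=O(\eps^{\kappa+\kappa'})$. We drop the index $n$ from now on.

\emph{The horizon.} For $\frac12\le x\le1$ both $Y$ and $Y_c$ are $O(\eps^\kappa)$. So \eqref{pass1} holds up to $x=1$, and $|Y|+|\sigma|=O(X^{-\kappa/2})$ for $X_1\le X\le\eps^{-2}$. We also have
\begin{equation}\label{int}
\int_{X_1}^{\eps^{-2}}xX^{-\kappa/2}\,\frac{dX}X=O(\eps^{\kappa'}).
\end{equation}
The last equation of \eqref{sys} gives
\[
\log\frac{z_+}\eps=\frac12\log s_1+O(\eps^2)+\int_{X_1}^{\eps^{-2}}\frac{dX}{2(1-h)X}.
\]
By \eqref{pass1} and \eqref{int}, replacing $h$ by its value on the core changes the integral by $O(\eps^{\kappa'})$. By \eqref{tail}, the new integral equals $-\frac32\log\eps+{\rm const}+O(\eps^\kappa)$. This is the third law in \eqref{laws}.

\emph{The uniform estimate.} Let $X\ge X_1$. Integrating the same equation from the horizon gives $\log\rho=\frac34\log x+O(X^{-\kappa/2})$. Hence both $v$ and $b^2/z_+^2=\rho^2/x$ equal
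\[
\rho^{2/3}+O(vX^{-\kappa/2}),\qquad\text{where}\quad vX^{-\kappa/2}=\eps X^{(1-\kappa)/2}\le\eps .
\]
By \eqref{vars} and \eqref{Ref}, $D\log\Re f=-\omega x\sigma/(p-x\sigma)$. This is $O(\eps^2s)$ before the solution reaches $X_1$, and $O(xX^{-\kappa/2})$ afterwards. By \eqref{int}, $\Re f=1+O(\eps^{\kappa'})$ on all of $[0,z_+]$. Since $\kappa'\geq1$, for $X\ge X_1$ we obtain
\[
\Im f=\frac{\omega v\Re f}{p-x\sigma}=\frac{\rho^{2/3}}\chi+O(\eps).
\]
In the remaining region $z=O(\eps)$ and $b=O(1)$. There $b^2/z_+^2$, $\Im f$ and $\rho^{2/3}$ are each $O(\eps)$. This proves (ii).

Finally, (iii) follows from \eqref{hor}, the bound on $\lambda'$, the identity $Df/\Im f=-v\sigma+i\eta$, and the relation $x=\rho^{4/3}(1+O(\eps^\kappa))$ for $\rho\ge\rho_0$.
\end{proof}

At the centre $t$ is proper time, and the trace of \eqref{eom} gives
\begin{equation}\label{curv}
R\big|_{r=0}=-\frac{1+\omega_n^2\eps_n^2}{2\eps_n^2\,t^2}.
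\end{equation}
So for large $n$ the solutions are geometrically distinct, and each develops a curvature singularity at $t=r=0$. The next result shows that this singularity is locally naked.

\begin{theorem}\label{ext}
For large $n$, the solution of Theorem \ref{main} extends analytically across $t=0$ to the whole region $\xi>-1$, $r>0$. The metric, $\tau$ and $d\tau$ extend continuously to $\xi=-1$, which is an outgoing null cone issuing from the singularity. No sphere of symmetry in the solution or on this cone is trapped or marginally trapped.
\end{theorem}

\begin{proof}
Put $s=1+\xi$, $\delta W=W-W_*$ and $\delta U=U-U_*$. For fixed $s_0\in(0,1)$, Section \ref{sec:prop} shows that $\delta W$ and $\delta U$ are $O(\eps_n^\kappa)$ on $s_0\le s\le2$. For $s\le s_0$, as long as they remain small, \eqref{null2} gives $h-\frac13=O(|\delta W|+s|\delta U|)$. Then \eqref{null} gives
\[
\frac{d\,\delta W}{ds}=O(|\delta W|+|\delta U|),\qquad
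s\frac{d\,\delta U}{ds}=\Lambda\,\delta U+O(|\delta W|+s|\delta U|),
\]
where $\Lambda=(\frac q2-1+h+iW_1)/(1-h)$. This is close to $\kappa-\frac12-i\chi$, so $\Re\Lambda\ge\frac14$. Integrating from $s_0$ towards $0$, we find
\begin{align*}
\sup|\delta W|&\le|\delta W(s_0)|+Cs_0\sup(|\delta W|+|\delta U|),\\
\sup|\delta U|&\le|\delta U(s_0)|+C\sup(|\delta W|+s_0|\delta U|),
\end{align*}
with $C$ independent of $s_0$. For a small fixed $s_0$, both suprema are thus $O(\eps_n^\kappa)$, and the solution continues to all $s>0$.

As $s\to0$, the function $W$ converges because its derivative is bounded. Hence $h$ and $\Lambda$ converge. The function $U$ solves the linear equation $s\,dU/ds=\Lambda U+qW/(2-2h)$, whose coefficients converge and have $\Re\Lambda\ge\frac14$. So $U$ converges as well.

In the coordinates $(\xi,r)$ the fields \eqref{ansatz} are
\[
ds^2=(1+u)\Big[dr^2-\Big(\xi\,dr+\frac{r\,d\xi}{1-h}\Big)^2\Big]+r^2d\Omega_q^2,\qquad \tau=r^\omega F(\xi),
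\]
where $d\log\Im F/d\xi=-P_2/(1-h)$ and $\omega F=(Q-\xi P)\Im F$. These expressions are analytic and nondegenerate across $\xi=0$, so \eqref{eom} continues to hold. They have the stated limits at $\xi=-1$, where the coefficient $(1+u)(1-\xi^2)$ of $dr^2$ vanishes. Finally, $g^{ab}\partial_ar\,\partial_br=1/(1+u)>0$ everywhere.
\end{proof}

We now compare \eqref{unif} with polynomial regression. The classical M\"untz formula \cite[Sec.~4.2]{BE} states that the $L^2[0,1]$ distance from $\rho^a$ to the polynomials of degree at most $l$ is $(2a+1)^{-1/2}\prod_{j=0}^l|a-j|/(a+j+1)$. For $a=2/3$ this equals
\[
e_l=\sqrt{\frac37}\,\prod_{j=0}^l\frac{|3j-2|}{3j+5}>0,\qquad e_6\approx1.58\times10^{-3}.
\]
By \eqref{unif} and the triangle inequality, every polynomial estimate of order $l$ for $b_n^2/z_+^2$ has
\[
\sqrt{\rm MSE}\ \ge\ e_l-C\eps_n
\]
for the uniform distribution on $[0,z_+]$. This holds whatever the training sample. Thus the error of a polynomial closed form of fixed order, such as those of \cite{HH}, stays bounded away from zero along the family. The error in \eqref{unif} decays geometrically, and it does so in the maximum norm.

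The power law in \eqref{unif} is not differentiable at $z=0$, but this is easily repaired. With $x_0=\Im f(0)$, our closed-form estimates of the critical collapse functions are
\begin{equation}\label{closed}
\widehat{b^2}(z)=\Big[1+(z_+^6-1)\frac{z^2}{z_+^2}\Big]^{1/3},\qquad
\widehat{|f|}(z)=\sqrt{1+I(z)^2},\qquad \widehat{\arg f}(z)=\arctan I(z),
\end{equation}
where
\begin{equation}
I(z)=\Big[x_0^3+(\chi^{-3}-x_0^3)\frac{z^2}{z_+^2}\Big]^{1/3}.
\end{equation}
They are even and analytic on $[0,z_+]$, and they satisfy $b(0)=1$, $b(z_+)=z_+$, $f(0)=1+ix_0$ and $f'(0)=0$ exactly. Subadditivity of the cube root gives
\[
0\le\widehat{b^2}/z_+^2-\rho^{2/3}\le z_+^{-2},\qquad 0\le I-\rho^{2/3}/\chi\le x_0 .
\]
Theorem \ref{main} therefore implies
\begin{equation}
\max_{[0,z_+]}\Big(\frac{|b_n^2-\widehat{b^2}|}{z_+^2}+\big||f_n|-\widehat{|f|}\big|+\big|\arg f_n-\widehat{\arg f}\big|\Big)=O(e^{-n\pi/\nu}).
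\end{equation}
In four dimensions $\chi=\sqrt2$, and \eqref{laws} gives the ratios between consecutive solutions:
\[
\frac{\Im f_{n+1}(0)}{\Im f_n(0)}\to e^{-\pi/\sqrt5}\approx0.245,\quad
\frac{\omega_{n+1}-\frac23}{\omega_n-\frac23}\to-e^{-\pi/\sqrt5},\quad
\frac{z_{+,n+1}}{z_{+,n}}\to e^{\pi/(2\sqrt5)}\approx2.02 .
\]

The following comparison with published numbers is an illustration only. The $\gamma$ and $\delta$ solutions have $(\omega,x_0,z_+)=(0.541,\,0.0059,\,8.44)$ and $(0.6404,\,0.0015,\,19.29)$ \cite{HV}. The ratios of $x_0$ and of $z_+$ are $0.25$ and $2.29$. For $z_+=8.44$, formula \eqref{closed} gives $\widehat{b^2}=17.2,\ 27.3,\ 43.3$ at $z=1,2,4$. The seven-coefficient polynomial fitted to the $\gamma$ solution in \cite{HH} gives $17.6,\ 27.6,\ 43.9$. On the other hand, both published values of $\omega$ lie below $2/3$, so they do not show the alternation in \eqref{laws}. These two roots are reported to have limited accuracy \cite{AH2,SMC}, and we do not claim that they are members of our family.

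\section{Conclusion}\label{sec:sum}

We proved that the hyperbolic class of the Einstein-axion-dilaton system has infinitely many analytic self-similar solutions in each dimension from four to ten. This answers the question left open in \cite{AH2}. Each solution evolves from analytic data to a locally naked singularity. Its critical collapse functions are given by the closed forms \eqref{closed}, with a proved error that decays geometrically along the family, and the first correction is given by \eqref{MB}. The upper limit $d=10$ comes from the condition $\kappa<6$, under which the core approaches the exact solution along a spiral.

The results concern large $n$. We have not computed $n_0$ or the constants in the error bounds, and the theorems do not cover the elliptic, $\alpha$ or $\beta$ solutions, for which the fits of \cite{HH,Spl} remain the available closed forms. The spacetimes are exactly self-similar and are not asymptotically flat. We have not counted their unstable modes, so we make no claim that they are attractors at the threshold of collapse. Since the self-similar perturbations of \eqref{exact} can be solved explicitly, it is natural to ask whether the perturbation spectrum of the family can also be found in closed form.

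\end{document}
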